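# Rigid functions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A function $f:\mathbb R^n\to\mathbb R$ is *vertically rigid* if the graph of $cf$ is congruent to the graph of $f$ for every $c>0$. The continuous vertically rigid functions were known only for $n\le2$. We classify them for every $n$, even among functions of Baire class one, and we determine exactly which sets of factors $c$ force rigidity of a continuous function. We prove that continuous horizontally rigid functions are affine in every dimension. We describe all closed sets that are congruent to each of their stretches in a given direction. Finally, we prove Janković's conjecture for measurable functions of one variable. These results solve problems of Balka and Elekes.

## 1. Introduction

Write $\Gamma_f\subset\mathbb R^{n+1}$ for the graph of $f$, and $\cong$ for congruence. Put
$$C(f)=\{c>0:\Gamma_{cf}\cong\Gamma_f\}.$$
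Following Cain, Clark and Rose [CCR], $f$ is *vertically rigid* if $C(f)=(0,\infty)$. It is *horizontally rigid* if $\Gamma_{f(c\,\cdot)}\cong\Gamma_f$ for all $c>0$.

### Previous results

For $n=1$, Balka and Elekes [BE1] proved Janković's conjecture: a continuous vertically rigid function is $a+bx$ or $a+be^{kx}$. Richter [R] showed that it suffices for $C(f)$ to generate a dense subgroup of $(0,\infty)$. He also showed that horizontal rigidity for two factors different from 1 forces a continuous function to be affine.

For $n=2$, Balka and Elekes proved that a continuous vertically rigid function is, after a rotation, $a+bx+dy$, $a+s(y)e^{kx}$ or $a+be^{kx}+dy$ [BE2]. They proved that a continuous horizontally rigid function is affine [BE3]. Both proofs need uncountably many factors in every neighbourhood of $\infty$. Both papers call the case $n\ge3$ "the most intriguing problem", and [BE2] offers no conjecture for it.

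For measurable functions of one variable, [BE1] treats the case in which the congruences are translations, and calls the general case its "most important open question". I know of no later progress on these problems.

### New results

Call $f:\mathbb R^n\to\mathbb R$ *standard* if, after an isometric change of coordinates in $\mathbb R^n$, it is affine or has one of the forms
$$f(t,y)=a+e^{kt}s(e^{tA}y),\qquad (t,y)\in\mathbb R\times\mathbb R^{n-1},\tag{1}$$
$$f(t,y,w)=a+dw+e^{kt}s(e^{tA}y),\qquad (t,y,w)\in\mathbb R\times\mathbb R^{n-2}\times\mathbb R.\tag{2}$$
Here $a,d\in\mathbb R$, $k\neq0$, $A$ is a skew-symmetric matrix, and $s$ is any function.

**Theorem A.** *Let $f:\mathbb R^n\to\mathbb R$ be continuous or, more generally, of Baire class one. The following are equivalent: $f$ is vertically rigid; $C(f)$ is uncountable; $f$ is standard.*

The twist $e^{tA}$ first appears for $n=3$. An example is $e^t(y_1\cos t+y_2\sin t)$.

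Call a subset of $(0,\infty)$ *$r$-generated* if it lies in a multiplicative group generated by $r$ numbers. For $d\ge0$ define the increasing function
$$\lambda_d(c)=c\sqrt{\frac{1+d^2}{1+c^2d^2}}.$$

**Theorem B.** *For $C\subset(0,\infty)$ the following are equivalent.*

1. *Every continuous $f:\mathbb R^n\to\mathbb R$ with $C\subset C(f)$ is vertically rigid.*
2. *$C$ is not $n$-generated, and there is no $d>0$ for which $\lambda_d(C)$ is $(n-1)$-generated.*

Thus $n$ factors never suffice. Any $n+1$ algebraically independent factors do suffice, since a set violating condition 2 generates a field of transcendence degree at most $n$. For $n=2$, the set $\{2,3,6\}$ shows that three factors which pairwise generate dense groups need not suffice. This answers a question in [BE2].

**Theorem C.** *If $f:\mathbb R^n\to\mathbb R$ is continuous and $\Gamma_{f(c\,\cdot)}\cong\Gamma_f$ for two distinct values $c\in(0,\infty)\setminus\{1\}$, then $f$ is affine.*

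One value $c$ is not enough: take $f(x)=x_1$ for $x_1\ge0$ and $f(x)=x_1/c$ for $x_1\le0$.

Let $D_c$ multiply the last coordinate by $c$, and let $\mathbf e$ be the last (vertical) basis vector.

**Theorem D.** *For a closed set $F\subset\mathbb R^N$ the following are equivalent.*

1. *$D_cF\cong F$ for all $c>0$.*
2. *$D_cF\cong F$ for uncountably many $c>0$.*
3. *There are Euclidean coordinates $(x_1,\dots,x_r,y)\in\mathbb R^r\times\mathbb R^{N-r}$, with $\mathbf e$ parallel to $\mathbb R^r\times\{0\}$, and one-parameter groups $\sigma^1,\dots,\sigma^r$ of isometries of $\mathbb R^{N-r}$, such that $F$ is invariant under all the maps*
$$x_i\mapsto x_i+\tau x_j\quad(i<j),\qquad\qquad (x_i,y)\mapsto(e^\tau x_i,\sigma^i_\tau y).\tag{3}$$
*Here $\tau\in\mathbb R$, and the coordinates not shown are unchanged.*

This yields a list of the closed rigid subsets of the sphere (Corollary 5.4), asked for in [BE2, BE3].

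**Theorem E.** *Let $f:\mathbb R\to\mathbb R$ be vertically rigid. Then $f$ agrees with a function $a+bx$ or $a+be^{kx}$*

- *almost everywhere, if $f$ is Lebesgue measurable;*
- *on a comeagre set, if $f$ has the Baire property;*
- *everywhere, if $f$ has a point of continuity.*

Theorem A covers separately continuous functions of two variables, since these are of Baire class one. It fails for Borel functions by an example $g$ in [BE1, §3]. The function $g(x)\mathbf 1_{\{y=0\}}$ shows that a point of continuity is not enough when $n=2$. I do not know whether the almost-everywhere classification holds for $n\ge2$.

Sections 2–4 prove Theorems B and C and the continuous case of Theorem A. As in [BE1, BE2], we follow a set of directions as it is deformed by $D_c$. We use the recession cone of the epigraph in place of their set of secant directions, which makes convexity available. Sections 5 and 6 prove Theorems D and A by Lie theory. Section 7 proves Theorem E using hyperbolic triangles.

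## 2. Reductions

A *symmetry* of a set is an invertible affine map carrying it onto itself. If an isometry $\varphi_c$ with linear part $O_c$ maps $F$ onto $D_cF$, then $\varphi_c^{-1}D_c$ is a symmetry of $F$ with linear part $O_c^{-1}D_c$. We keep this notation throughout.

**Lemma 2.1.** *Let $f(y,w)=g(y)+\langle b,w\rangle$ on $\mathbb R^m\times\mathbb R^l$. Put $d=|b|$ and $g_0=g/\sqrt{1+d^2}$. Then*
$$\Gamma_{cf}\cong (D_{\lambda_d(c)}\Gamma_{g_0})\times\mathbb R^l,\qquad \Gamma_{f(c\,\cdot)}\cong (c^{-1}D_{\lambda_d(c)}\Gamma_{g_0})\times\mathbb R^l.$$

*Proof.* The graph is invariant under translation by the subspace $\{(0,w,\langle b,w\rangle)\}$. The orthogonal complement of this subspace is spanned by the $y$-space and the unit vector $\nu=(0,-b,1)/\sqrt{1+d^2}$. The point of the graph over $(y,w)$ has $\nu$-coordinate $g_0(y)$. Hence $\Gamma_f\cong\Gamma_{g_0}\times\mathbb R^l$. Apply this to $cf$, and use $\Gamma_{f(c\,\cdot)}=c^{-1}\Gamma_{cf}$. ∎

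**Lemma 2.2.** *Standard functions are vertically rigid. Conversely, suppose that $g\not\equiv0$ is of Baire class one and $g\circ\sigma_\tau=e^\tau g$ for a one-parameter group of isometries $\sigma_\tau$. Then $g$ has the form (1).*

*Proof.* In (1), the screw motion
$$(t,y)\mapsto(t+\tau/k,\;e^{-\tau A/k}y)\tag{4}$$
multiplies $f-a$ by $e^\tau$, so $f$ is rigid. Lemma 2.1 then handles (2). Affine functions are clearly rigid.

A one-parameter group of isometries either has a fixed point or has the form (4) in suitable coordinates. In the latter case $g(t,y)=e^{kt}g(0,e^{tA}y)$, as required.

Suppose there is a fixed point, and let $g(x)\ne0$. The closure $Z$ of the orbit of $x$ is compact, and each tail $\{\sigma_\tau x:\tau\ge T\}$ is dense in $Z$. So $g$ is unbounded on every nonempty relatively open subset of $Z$. This contradicts Baire's theorem that $g|_Z$ has a point of continuity. ∎

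For continuous $f$, define the *recession cone*
$$R(f)=\{v:\ \operatorname{epi}f+tv\subset\operatorname{epi}f\ \text{ for all }t\ge0\}.$$
It is a closed convex cone containing $\mathbf e$. The corresponding cone of the hypograph is $-R(f)$. An invertible affine map taking $\Gamma_f$ onto $\Gamma_{f'}$ matches up the components of the complements, so its linear part takes $R(f)$ to $\pm R(f')$.

The subspace $R(f)\cap-R(f)$ consists of the vectors $v$ with $\Gamma_f+\mathbb Rv=\Gamma_f$. Call $f$ *reduced* if this subspace is zero, that is, if $R(f)$ is pointed.

By splitting off the horizontal projection of this subspace, we can write any non-affine continuous $f$ as in Lemma 2.1, with $g_0$ reduced and $m\ge1$. If $d>0$, then $m\le n-1$. A congruence between two of the products in Lemma 2.1 must preserve the direction space $\mathbb R^l$. Therefore
$$c\in C(f)\iff\lambda_d(c)\in C(g_0),\tag{5}$$
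$$\Gamma_{f(c\,\cdot)}\cong\Gamma_f\iff c^{-1}D_{\lambda_d(c)}\Gamma_{g_0}\cong\Gamma_{g_0}.\tag{6}$$

## 3. Three congruent cones, and horizontal rigidity

We use a special case of the Borell–Brascamp–Lieb inequality [Bo, BL]. Let $\mu$ have density $\phi^{-(m+1)}$ on $\mathbb R^m$, where $\phi$ is positive and convex. For convex sets $K_0,K_1$ of positive measure and $0<t<1$,
$$\frac1{\mu((1-t)K_0+tK_1)}\le\frac{1-t}{\mu(K_0)}+\frac t{\mu(K_1)}.\tag{7}$$

**Lemma 3.1.** *Let $R\subset\mathbb R^{m+1}$ be a pointed closed convex cone containing $\mathbf e$. Suppose $D_cR$ is an orthogonal image of $R$ for two distinct values $c\ne1$. Then $R=R_0\times[0,\infty)$ for a cone $R_0\subset\mathbb R^m$. In particular, $D_cR=R$ for all $c$.*

*Proof.* The dual cone $R^*$ has nonempty interior and lies in the closed upper half-space. It is therefore the closed cone over $K\times\{1\}$, where $K\subset\mathbb R^m$ is closed and convex with nonempty interior. The cone $(D_cR)^*=D_c^{-1}R^*$ is the closed cone over $cK\times\{1\}$. Its solid angle is
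$$\omega(c)=\int_{cK}\frac{dx}{(1+|x|^2)^{(m+1)/2}}=\int_K\frac{c^m\,dx}{(1+c^2|x|^2)^{(m+1)/2}}.$$

Since $(1-t)c_0K+tc_1K=((1-t)c_0+tc_1)K$, inequality (7) shows that $1/\omega$ is convex. It takes the same value at three points, so it is constant on an interval. The last integral is holomorphic for $|\arg c|<\pi/4$. Hence $\omega$ is a positive constant on $(0,\infty)$.

If $0\notin K$, then $\omega(c)\to0$ as $c\to\infty$. So $0\in K$, and $K\subset cK$ for $c>1$. Equality of the measures forces $K=cK$. Thus $K$ is a cone and $R^*=K\times[0,\infty)$. Dualizing gives the claim. ∎

For a pointed closed convex cone $R$, let $\Sigma$ be the set of unit vectors $u$ with
$$R=(R\cap u^\perp)+[0,\infty)u.$$
Each $u\in\Sigma$ spans an extreme ray, and every other extreme ray lies in $u^\perp$. So $\Sigma$ is an orthonormal set. An orthogonal map $O$ with $OR=\pm R$ permutes the lines $\mathbb Ru$, $u\in\Sigma$. The conclusion of Lemma 3.1 says that $\mathbf e\in\Sigma$.

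**Proof of Theorem C.** Suppose $f$ is not affine. Let $c_1,c_2$ be the two factors and put $\lambda_j=\lambda_d(c_j)$. By (6), the graph of the reduced function $g_0$ has symmetries $T_1,T_2$ with linear parts $c_j^{-1}O_j^{-1}D_{\lambda_j}$. By Lemma 3.1, $\mathbf e\in\Sigma$ and the $O_j$ permute the lines of $\Sigma$.

Decompose $\mathbb R^{m+1}=V_1\oplus\dots\oplus V_r$ orthogonally. The summands are the lines in the orbit of $V_1=\mathbb R\mathbf e$ under $\langle O_1,O_2\rangle$, followed by their common orthogonal complement if it is nonzero. Note that $r\ge2$.

The linear part of each $h\in G=\langle T_1,T_2\rangle$ maps $V_i$ onto some $V_{\pi_h(i)}$ by a similarity, of ratio $\exp\tau_i(h)$, say. The formula
$$(a\cdot h)_i=a_{\pi_h(i)}+\tau_i(h)$$
defines a right action of $G$ on $\mathbb R^r$ by isometries. With $\epsilon=(1,0,\dots,0)$ and $\mathbf 1=(1,\dots,1)$, we have
$$0\cdot T_j=\tau(T_j)=(\log\lambda_j)\,\epsilon-(\log c_j)\,\mathbf 1.$$

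Let $\Delta=\ker\pi$, and let $S$ be the span of the additive group $\tau(\Delta)$. As $\Delta$ is normal, $S$ is invariant under the permutations $\pi_h$. So $G$ acts isometrically on $\mathbb R^r/S$ and on $\mathbb R^r/(S+\mathbb R\mathbf 1)$, through the finite group $G/\Delta$.

A finite orbit lies on a sphere, so it cannot contain three distinct collinear points. Applying this to $0,\tau(T_1),\tau(T_2)$ in the second quotient gives $\epsilon\in S+\mathbb R\mathbf 1$. Hence $\tau(T_j)\equiv\alpha_j\mathbf 1\pmod S$ for some $\alpha_j$, and $\tau(T_j^q)\equiv q\alpha_j\mathbf 1$ for all $q\ge1$. Finiteness of the orbit gives $\tau(T_j)\in S$.

It follows that
$$v=\epsilon-\mathbf 1=(0,-1,\dots,-1)\in S.$$
Indeed, if $d=0$, then $\tau(T_1)$ is a nonzero multiple of $v$. If $d>0$, the function $s\mapsto\log\lambda_d(e^s)$ is strictly concave and vanishes at $0$. Then $\tau(T_1)$ and $\tau(T_2)$ are independent, so $S$ contains both $\epsilon$ and $\mathbf 1$.

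Every point of $S$ is within bounded distance of $\tau(\Delta)$. If the first coordinate vanishes on $S$, approximate a large multiple of $v$. Otherwise, first perturb $v$ within $S$ to make its first coordinate positive, and then do the same. Either way we obtain $h\in\Delta$ with $\tau_1(h)\ge0$ and $\tau_i(h)<0$ for $i>1$.

Thus $h(y,z)=(\Phi y,\kappa z+\beta)$, where $\Phi$ is a strict contraction and $|\kappa|\ge1$. By continuity of $g_0$ at the fixed point of $\Phi$,
$$|g_0(y)-g_0(y')|\le|g_0(\Phi^qy)-g_0(\Phi^qy')|\longrightarrow0.$$
So $g_0$ is constant, a contradiction. ∎

## 4. Continuous vertically rigid functions

**Lemma 4.1.** *Let $J$ be a closed group of isometries of $\mathbb R^m$ that preserves an affine subspace of dimension $p\le m$.*

*(a) Every continuous homomorphism from $J$ to the group $\{z\mapsto\lambda z+\beta:\lambda>0\}$ has abelian image.*

*(b) If $\chi:J\to(0,\infty)$ is a homomorphism with open kernel, then $\chi(J)$ is generated by at most $p$ elements.*

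*Proof.* Put the origin in the invariant subspace. Fix a neighbourhood $\mathcal U$ of the identity in $J$, and let $\rho\ge1$. Consider a family of elements of $J$ with $|\sigma(0)|\le\rho$, and with $\sigma^{-1}\sigma'\notin\mathcal U$ for distinct members. Such a family has $O(\rho^p)$ members. This follows by covering the product of the orthogonal group and a $p$-dimensional ball with sets of small diameter.

(a) A nonabelian image contains a nonzero translation. After a shift of the coordinate $z$, it therefore contains $z\mapsto\lambda z$ and $z\mapsto\lambda z+\beta$, with $0<\lambda\le1/3$ and $\beta\neq0$. Choose preimages of these two maps and form the $2^q$ positive words of length $q$ in them. These words move the origin by $O(q)$.

For distinct words $\sigma,\sigma'$, the image of $\sigma^{-1}\sigma'$ is the translation by $\beta\lambda^{-q}\sum_{i=0}^{q-1}\eta_i\lambda^i$, where the $\eta_i\in\{0,\pm1\}$ are not all zero. Its length is at least $|\beta|$. The packing bound gives $2^q=O(q^p)$, which is false.

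(b) We use Gromov's short basis argument [G]. Put $J_0=\ker\chi$. It contains the stabilizer of the origin, which is compact. While $J_{i-1}\ne J$, choose $\sigma_i\in J\setminus J_{i-1}$ minimizing $|\sigma_i(0)|$, and put $J_i=\langle J_{i-1},\sigma_i\rangle$. The minimum exists because $J_{i-1}$ is open.

For $i<j$ we have $\sigma_i^{-1}\sigma_j\notin J_{j-1}$, so
$$|\sigma_j(0)-\sigma_i(0)|\ge|\sigma_j(0)|\ge|\sigma_i(0)|>0.$$
The vectors $\sigma_i(0)$ thus make pairwise angles of at least $\pi/3$, and the process stops. Hence $\chi(J)\simeq\mathbb Z^r$ for some $r$.

Take preimages of a basis and form their ordered products with exponents in $\{1,\dots,q\}$. These $q^r$ elements lie in distinct cosets of $J_0$ and move the origin by $O(q)$. The packing bound gives $r\le p$. ∎

**Proposition 4.2.** *If $g:\mathbb R^m\to\mathbb R$ is continuous and reduced, with $m\ge1$, then $g$ has the form (1) or $C(g)$ is $m$-generated.*

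*Proof.* Let $J$ be the group of isometries $\sigma$ of $\mathbb R^m$ with $g\circ\sigma=\lambda g+\beta$ for some $\lambda\ne0$ and $\beta$. Since $g$ is continuous and nonconstant, $J$ is closed, and $\lambda,\beta$ are continuous functions of $\sigma$. We identify $\sigma$ with the symmetry $(y,z)\mapsto(\sigma y,\lambda z+\beta)$ of $\Gamma_g$. Put $\chi=|\lambda|$ and $\Lambda=\chi(J)$.

Suppose $\chi$ is nontrivial on the identity component of $J$. Then some one-parameter subgroup acts on $z$ by $z\mapsto a+e^\tau(z-a)$, and Lemma 2.2 applies to $g-a$. So we may assume that $\ker\chi$ is open.

We may also assume that $C(g)$ has two elements other than $1$. Then Lemma 3.1 applies to $R(g)$. Let $G$ be the group of symmetries of $\Gamma_g$ whose linear parts permute the lines of $\Sigma$ and map $\Sigma^\perp$ isometrically onto itself. Since $D_cR(g)=R(g)$, this group contains every symmetry with linear part of the form $OD_c$, $O$ orthogonal. In particular it contains $J$ and all the maps $\varphi_c^{-1}D_c$.

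Let $\Omega$ be the set of $u\in\Sigma$ for which $\mathbb Ru$ is in the $G$-orbit of the direction $\mathbb R\mathbf e$. If $O_c^{-1}\mathbf e=\pm O_{c'}^{-1}\mathbf e$, then $D_c^{-1}\varphi_c\varphi_{c'}^{-1}D_{c'}\in J$, and so $c'/c\in\Lambda$. Hence $C(g)$ lies in at most $|\Omega|$ cosets of $\Lambda$, one of which is $\Lambda$. It remains to show that $\Lambda$ is generated by $m+1-|\Omega|$ elements. This is clear if $\Lambda=\{1\}$, so assume $\Lambda\ne\{1\}$.

For $u\in\Omega$, let $J_u\subset G$ consist of the maps whose linear parts fix $\Sigma\setminus\{u\}$ pointwise and multiply $u$ by a positive number. Then $J_{\mathbf e}$ is a subgroup of finite index in $J$, so it contains an element with $\lambda\ne1$. By Lemma 4.1(a), its action on $z$ has exactly one common fixed point. In other words, $J_{\mathbf e}$ preserves exactly one hyperplane orthogonal to $\mathbf e$.

Conjugation by $G$ permutes the groups $J_u$ transitively. So each $J_u$ preserves exactly one hyperplane $\Pi_u$ orthogonal to $u$, and $G$ permutes these hyperplanes. Their intersection is a horizontal $J$-invariant affine subspace of dimension $m+1-|\Omega|$. Lemma 4.1(b) completes the proof. ∎

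Together with (5) and Lemma 2.2, this proves Theorem A for continuous functions. The variables $w$ orthogonal to $b$ are absorbed into $y$.

**Proof of Theorem B.** The implication 2⇒1 follows from Proposition 4.2 and (5), since $\lambda_0(c)=c$, and $m\le n-1$ when $d>0$.

For the converse, given $\mu_1,\dots,\mu_m>0$, put
$$g(y)=\mu_1^{y_1}\cdots\mu_m^{y_m}\,\max\{0,\tfrac14-\operatorname{dist}(y,\mathbb Z^m)\}.$$
Integer translations show that $C(g)$ contains the group generated by the $\mu_i$.

Along any unbounded continuous curve through $0$, the function $g$ vanishes on an interval but not identically. So it is not analytic along any line or helix through $0$. Hence $g$ is reduced and not of the form (1), and $C(g)$ is countable by Proposition 4.2.

If $C$ is $n$-generated, such a $g$ with $m=n$ violates condition 1. If $\lambda_d(C)$ is $(n-1)$-generated and $n\ge2$, take $m=n-1$ and $f(y,w)=\sqrt{1+d^2}\,g(y)+dw$, and use (5). For $n=1$ this second case means $C\subset\{1\}$, which the first case covers. ∎

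## 5. Closed sets

Let $V$ be a Euclidean space, and let $u\otimes w$ denote the operator $x\mapsto\langle w,x\rangle u$. We use the following fact several times.

> **(G)** Let $T$ and $S$ be commuting real matrices, where $T$ is diagonalizable over $\mathbb R$ and $S$ has purely imaginary spectrum. A space of matrices invariant under $\operatorname{ad}(T+S)$ is the sum of its intersections with the eigenspaces of $\operatorname{ad}T$.

Indeed, these eigenspaces are obtained by grouping the generalized eigenspaces of $\operatorname{ad}(T+S)$ according to the real part of the eigenvalue.

Let $\mathfrak h\subset\mathfrak{gl}(V)$ be a Lie algebra with connected group $H$, not necessarily closed. Call $v\in V$ *admissible for $\mathfrak h$* if, for each $t\ge0$, the operator $Q_t=I+t\,v\otimes v$ equals $L^TL$ for some $L\in H$.

**Lemma 5.1.** *Let a Lie group $G$ with countably many components act linearly on $V$, and let $\mathfrak h$ be the image of its Lie algebra. Suppose that, for uncountably many real $t$, we have $Q_t=L^TL$ with $L$ in the image of $G$. Then $v$ is admissible for $\mathfrak h$, and $L\in H$ can be chosen to depend smoothly on $t$.*

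*Proof.* We may assume $|v|=1$. Give the positive definite operators the invariant metric $\operatorname{tr}((Q^{-1}dQ)^2)$. The curve $\gamma(s)=\exp(s\,v\otimes v)=Q_{e^s-1}$ is a geodesic. The orbit $M=\{L^TL\}$ of $G$ is an immersed analytic submanifold. It is homogeneous, hence complete in the induced metric.

Cover $M$ by countably many compact sets, each contained in an embedded analytic piece of $M$. One of them contains infinitely many points of $\gamma$. These points accumulate, so by analyticity an arc of $\gamma$ lies in that piece. This arc is a geodesic of $M$. By completeness it extends to a geodesic $\mathbb R\to M$, which is analytic and therefore equals $\gamma$. Now lift $\gamma$ through the bundle $G\to M$, starting at the identity. ∎

**Proposition 5.2.** *If $v$ is admissible for $\mathfrak h$, there are orthonormal vectors $u_1,\dots,u_r$, whose span $E$ contains $v$, such that:*

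*(a) $u_i\otimes u_j\in\mathfrak h$ for $i<j$;*

*(b) $u_i\otimes u_i+K_i\in\mathfrak h$ for some skew-symmetric $K_i$ vanishing on $E$;*

*(c) $E$ is orthogonal to every $\mathfrak h$-invariant subspace orthogonal to $v$.*

*Proof.* We use induction on $\dim V$. For $v=0$ take $r=0$. Otherwise assume $|v|=1$, and in this proof write $D_c=I+(c-1)\,v\otimes v$. For $c\ge1$ choose $L_c\in H$ smoothly with $L_c^TL_c=D_c^2$. Then $L_c=O_c^{-1}D_c$ with $O_c$ orthogonal. Put $v_c=O_c^{-1}v$.

Along some sequence $c\to\infty$, the maps $O_c$ converge to a limit $O$. Put $u=O^{-1}v$ and $P=u\otimes u$.

*Step 1: $P$ normalizes $\mathfrak h$.* Since $L_c$ normalizes $\mathfrak h$,
$$D_c\mathfrak hD_c^{-1}=O_c\mathfrak hO_c^{-1}.$$
The left side converges in the Grassmannian as $c\to\infty$, because its Plücker coordinates are Laurent polynomials in $c$. The limit is invariant under conjugation by every $D_a$, and it equals $O\mathfrak hO^{-1}$. So $P$ normalizes $\mathfrak h$.

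Consequently, if $X\in\mathfrak h$, then $PX(I-P)$, $(I-P)XP$ and the remaining block-diagonal part of $X$ all lie in $\mathfrak h$.

Differentiating $L_c^TL_c=D_c^2$ shows that $\dot L_cL_c^{-1}\in\mathfrak h$ has symmetric part $c^{-1}v_c\otimes v_c$. The symmetric parts of elements of $\mathfrak h$ form a linear space, so the limit $P$ of $v_c\otimes v_c$ is also one of them. Taking a block-diagonal part, we get
$$P+K\in\mathfrak h,\qquad K^T=-K,\qquad Ku=0.$$

Put $\tilde{\mathfrak h}=\mathfrak h+\mathbb RP$. Then $[\tilde{\mathfrak h},\tilde{\mathfrak h}]\subset\mathfrak h$ and $P\tilde{\mathfrak h}\subset\tilde{\mathfrak h}$.

*Step 2: invariant subspaces.* For every $\mathfrak h$-invariant subspace $Z$ and every $c\ge1$,
$$Z\perp v\iff Z\perp v_c\iff Z\perp u.\tag{8}$$
Indeed, $O_cZ=D_cZ$, so the projection of $v_c$ onto $Z$ has the same length as the projection of $v$ onto $D_cZ$. If $Z\perp v$, this length is always $0$. Otherwise it is always positive and tends to $1$.

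Let $N=\{w:u\otimes w\in\tilde{\mathfrak h}\}$, a subspace containing $u$. The identity
$$P\,[u\otimes w,X]=u\otimes X^Tw-\langle Xu,u\rangle\,u\otimes w$$
shows that $X^TN\subset N$ for $X\in\mathfrak h$. So $N^\perp$ is $\mathfrak h$-invariant, and (8) gives $v_c\in N$.

*Step 3: lowering the dimension.* Fix $c$ with $\alpha=\langle v_c,u\rangle\ne0$, and write $v_c=\alpha u+v'$. Then $v'\in N\cap u^\perp$. The vector $v_c$ is admissible, because
$$I+t\,v_c\otimes v_c=L_c^{-T}(D_c^2+tc^2\,v\otimes v)L_c^{-1}.$$
With $\xi=\langle u,x\rangle$ and $\eta=\langle v',x\rangle$, we have
$$\xi^2+t(\alpha\xi+\eta)^2=(1+t\alpha^2)\Big(\xi+\frac{t\alpha\eta}{1+t\alpha^2}\Big)^2+t'\eta^2,\qquad t'=\frac t{1+t\alpha^2}.$$
Thus $I+t\,v_c\otimes v_c=B^T(I+t'\,v'\otimes v')B$, where $B$ lies in the connected group whose Lie algebra is spanned by $P$ and $u\otimes v'$. By Lemma 5.1, $v'$ is admissible for $\tilde{\mathfrak h}$.

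Put $Q'_t=I+t\,v'\otimes v'$. Differentiating a smooth factorization of $Q'_t$ gives a smooth curve $X_t\in\tilde{\mathfrak h}$ with
$$\dot Q'_t=X_t^TQ'_t+Q'_tX_t.$$
The same equation holds with $Y_t=(I-P)X_t(I-P)$ in place of $X_t$. The operator $Y_t$ lies in
$$\mathfrak h'=\{X\in\tilde{\mathfrak h}:PX=XP=0\}\subset\mathfrak{gl}(u^\perp).$$
Solve $\dot M_t=M_tY_t$ with $M_0=I$. Then $M_t^TM_t$ and $Q'_t$ solve the same linear initial value problem, so they are equal. Hence $v'$ is admissible for $\mathfrak h'$.

*Step 4: the conclusion for $v_c$.* By induction we obtain $u_2,\dots,u_r\in u^\perp$ and $K_2,\dots,K_r$ for $v'$ and $\mathfrak h'$. Put $u_1=u$, and let $E$ be the span of $u_1,\dots,u_r$.

By (8), an $\mathfrak h$-invariant subspace orthogonal to $v_c$ is orthogonal to $u$ and to $v'$. It is then $\mathfrak h'$-invariant, and hence orthogonal to $E$. This proves (c).

Applying (c) to $N^\perp$ gives $E\subset N$. So all $u_i\otimes u_j$ with $i<j$ lie in $\tilde{\mathfrak h}$. They lie in $\mathfrak h$ because
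$$u_i\otimes u_j=[u_i\otimes u_j,\;u_j\otimes u_j+K_j].$$
This proves (a).

Apply (G) to $\mathfrak h$, with $T=\sum_{i\ge2}i\,u_i\otimes u_i$ and $S=\sum_{i\ge2}iK_i$. The component of $P+K$ commuting with $T$ lies in $\mathfrak h$. It has the form $P+K_1$, where $K_1$ is skew-symmetric and commutes with $T$ and $P$. So $K_1$ vanishes on $E$. For $i\ge2$ we have $u_i\otimes u_i+K_i+s_iP\in\mathfrak h$ for some $s_i$. Subtracting $s_i(P+K_1)$ proves (b).

*Step 5: return to $v$.* Consider the flag of $E$ defined by $u_1,\dots,u_r$. Conditions (a) and (b) say that every operator on $E$ preserving this flag extends to an element of $\mathfrak h$ by a skew-symmetric operator on $E^\perp$, and that the nilpotent ones extend by zero.

Since $v\in O_cE$, the map $L_c^{-1}=D_c^{-1}O_c$ takes $E$ onto $O_cE$, and takes $E^\perp$ isometrically onto $(O_cE)^\perp$. It also normalizes $\mathfrak h$. So (a) and (b) hold for an orthonormal basis of $O_cE$ adapted to the image flag.

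Finally, an invariant subspace $Z\perp v$ is orthogonal to $E$ by (8) and Step 4. Hence $Z=D_cZ=O_cZ$ is orthogonal to $O_cE$. ∎

**Proposition 5.3.** *Let $G$ be a closed subgroup of the affine group of $\mathbb R^N$. Suppose that for uncountably many $c$ it contains a map with linear part $O_c^{-1}D_c$, where $O_c$ is orthogonal. Then $G$ contains the maps (3), for some coordinates and groups $\sigma^i$ as in Theorem D. If $G$ is linear, the origin need not be moved.*

*Proof.* Regard the Lie algebra $\mathfrak g$ of $G$ as an algebra of $(N+1)\times(N+1)$ matrices. Lemma 5.1 and Proposition 5.2 apply to $v=\mathbf e$ and the algebra of linear parts of $\mathfrak g$.

Put $T=\sum i\,u_i\otimes u_i$, and choose an element of $\mathfrak g$ with linear part $T+\sum iK_i$. Since $T$ is invertible on $E$, we can move the origin so that the translation part of this element lies in $E^\perp$. The element is then $T+S$, where $S$ is an infinitesimal isometry of $E^\perp$. By (G), $\mathfrak g$ is graded by $\operatorname{ad}T$.

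Translations have nonnegative weights, and those of weight zero lie in $E^\perp$. For $i<j$, the operator $u_i\otimes u_j$ has weight $i-j<0$. It therefore belongs to $\mathfrak g$ with zero translation part. The operator $u_i\otimes u_i+K_i$ has weight zero, so it is the linear part of an element of $\mathfrak g$ with translation part in $E^\perp$. Exponentiating these elements gives (3). ∎

**Proof of Theorem D.** The implication 1⇒2 is trivial. The symmetry group of a closed set is closed, so Proposition 5.3 gives 2⇒3.

Assume 3. Up to a translation, $D_c$ has the form $(M,\mathrm{id})$ with $M\in GL_r(\mathbb R)$. Write $M=OB$, with $O$ orthogonal and $B$ upper triangular with positive diagonal. Some product of the maps (3) equals $(B,\sigma)$ with $\sigma$ an isometry. Hence
$$D_cF\cong(B,\mathrm{id})F=(\mathrm{id},\sigma^{-1})F\cong F.\qquad∎$$

For $p\in\mathbb S^2$, put $\psi_c(p)=D_cp/|D_cp|$.

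**Corollary 5.4.** *A closed set $X\subset\mathbb S^2$ satisfies $\psi_cX\cong X$ for all $c>0$ if and only if one of the following holds.*

1. *For some $\alpha\in\mathbb R$ and all $\tau$, the set $X$ is invariant under $\psi_{e^\tau}$ followed by the rotation through $\alpha\tau$ about the vertical axis.*
2. *In some orthonormal coordinates $(x_1,x_2,y)$ with horizontal $y$-axis, membership in $X$ depends only on the signs of $x_2$ and $y$ and, where $x_2=0$, on the sign of $x_1$.*
3. *$X$ is empty, a point, an antipodal pair, half of a great circle, a great circle, a hemisphere, or $\mathbb S^2$.*

*Proof.* The condition says that each $D_c$ takes the cone over $X$ to an orthogonal image of itself. Apply Proposition 5.3 to the linear symmetries of this cone. The three cases describe invariance under (3) for $r=1,2,3$ respectively. The converse follows as in Theorem D. ∎

## 6. Functions of Baire class one

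**Proof of Theorem A.** By Lemma 2.2, it remains to show that a non-affine $f$ of Baire class one with $C(f)$ uncountable is standard. Its graph $\Gamma$ is a $G_\delta$ set contained in no hyperplane.

Let $G$ be the identity component of the closure of the symmetry group of $\Gamma$. The symmetries of $\Gamma$ that lie in $G$ form a dense subgroup $G_*$ of $G$. We shall show that $G$ itself preserves $\Gamma$.

By Proposition 5.3, $G$ contains the maps (3). Moving trailing coordinates $x_j$ into $y$ if necessary, we may assume that $\nu=u_r$ is not orthogonal to $\mathbf e$. Write $\zeta=x_r$ and $\Pi=\{\zeta=0\}$.

By (G), the Lie algebra $\mathfrak g$ of $G$ is graded by $\operatorname{ad}(\nu\otimes\nu)$. Viewed as affine vector fields, its homogeneous elements are of three kinds:

- weight $1$: fields $\xi\nu$, with $\xi$ an affine function independent of $\zeta$;
- weight $-1$: fields $\zeta w$, with $w$ ranging over a subspace $W\subset\nu^\perp$ that contains $u_1,\dots,u_{r-1}$;
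- weight $0$: fields tangent to $\Pi$ whose linear parts preserve $\mathbb R\nu$.

Taking brackets shows that the linear parts of the weight zero fields preserve $W$. Hence
$$U=W\oplus\mathbb R\nu=W\oplus\mathbb R\mathbf e$$
is invariant under the linear parts of $G$.

For $q\in G\Gamma$, the set $\{g\in G:gq\in\Gamma\}$ is a dense $G_\delta$. The Kuratowski–Ulam theorem [K, 8.41], the category analogue of Fubini's theorem, therefore gives the following.

> **(∗)** Let $U'$ be a subspace invariant under the linear parts of $G$. If $G\Gamma$ contains a comeagre subset of $p+U'$, then for comeagre many $g\in G$ the set $\Gamma$ is comeagre in $gp+U'$.

*Step 1: there are no nonzero fields of weight 1.* Otherwise choose such a field $\xi\nu$ and a point $p\in\Gamma$ with $\xi(p)\ne0$. The orbit $Gp$ contains $p+\mathbb R\nu$. By the flows of the fields $\zeta w$, it contains $(p+U)\setminus\Pi$. By (∗), $\Gamma$ is comeagre in a translate of $U$. Since $\mathbf e\in U$, the sets $\Gamma$ and $\Gamma+\mathbf e$ then meet. This is impossible for a graph.

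It follows that $W$ too is invariant under the linear parts of $G$.

*Step 2: if $p,p'\in\Gamma\setminus\Pi$ and $p'-p\in U$, then $p'-p\in W$.* Both $p+W$ and $p'+W$ lie in $G\Gamma$. By (∗), for some $g$ the graph is comeagre in both $gp+W$ and $gp'+W$. These two spaces are vertical translates of each other, so they must coincide.

*Step 3: $\Gamma+W=\Gamma$.* Let $p=q+s\mathbf e\in\Gamma$, with $q\in\Pi$ and $s\ne0$. Put
$$A=\{w\in W:p+w\in\Gamma\},\qquad B=\{w\in W:q+w\in\Gamma\}.$$
These are disjoint $G_\delta$ sets, and they cover $W$ by Step 2.

For $g\in G$ with linear part $L$, write $L\mathbf e=\chi_g\mathbf e+Lw_g$, where $\chi_g\ne0$ and $w_g\in W$. The map $g\mapsto w_g$ is continuous. The flows of the fields $\zeta w$ show that it is onto $W$. So the set $T=\{sw_g:g\in G_*\}$ is dense in $W$.

If $w\in A$ and $g\in G_*$, then
$$g(q+w+sw_g)+s\chi_g\mathbf e=g(p+w)\in\Gamma.$$
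Since $\Gamma$ is a graph, $g(q+w+sw_g)\notin\Gamma$, and so $w+sw_g\notin B$. Thus $A+T\subset A$, and consequently $B-T\subset B$.

As $0\in A$, the set $A$ is dense. If $B$ were nonempty it would be dense too, contradicting the Baire category theorem. So $p+W\subset\Gamma$.

We have shown that $\Gamma\setminus\Pi$ is $W$-invariant. So is $\Gamma\cap\Pi$, since it is the complement in $\Pi$ of the vertical projection of $\Gamma\setminus\Pi$.

*Step 4: $G\Gamma=\Gamma$.* Let $p\in G\Gamma$, and let $p'\in\Gamma$ lie on the same vertical line. For some $g\in G$, both $gp$ and $gp'$ belong to $\Gamma$. Their difference lies in $U=W\oplus\mathbb R\mathbf e$, and hence in $W$ by Step 3. So $p-p'\in W\cap\mathbb R\mathbf e=\{0\}$.

*Conclusion.* The set $\Gamma$ is invariant under translations along $u_1,\dots,u_{r-1}$, and it meets each vertical line once. So $\Gamma=\{\zeta=h(y)\}$ for some function $h$. By Step 4, $h\circ\sigma^r_\tau=e^\tau h$.

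The coordinates $y$ are horizontal. If $z$ denotes the original vertical coordinate, then $\zeta=\langle\nu,\mathbf e\rangle(z-a-dw)$, where $w$ is a horizontal Euclidean coordinate orthogonal to $y$. The term $dw$ is absent if $r=1$. Thus
$$f=a+dw+h(y)/\langle\nu,\mathbf e\rangle.$$
The function $h$ is of Baire class one and not identically zero. By Lemma 2.2 it has the form (1), so $f$ is standard. ∎

## 7. Measurable functions of one variable

We use [BE1, Theorems 2.8 and 4.1]: *if $\Gamma_{cf}$ is a translate of $\Gamma_f$ for uncountably many $c$, then the three conclusions of Theorem E hold, with a function $a+be^{kx}$.*

Below, "measurable" and "almost" may be read in the sense of either measure or category. Recall that a measurable function with a dense set of periods is almost everywhere constant.

**Proof of Theorem E.** Let $H\subset GL_2(\mathbb R)$ be the group of linear parts of the symmetries of $\Gamma=\Gamma_f$. Let $\Theta$ be the $H$-orbit of the vertical direction. No secant of $\Gamma$ has its direction in $\Theta$.

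Model the hyperbolic plane by the positive definite quadratic forms modulo scalars, with the action $h\cdot q=q\circ h^{-1}$. Its boundary is the circle of directions of lines. The stabilizer of $o=[x^2+z^2]$ in $GL_2(\mathbb R)$ consists of the similarities. The curve $\gamma(s)=[x^2+e^{2s}z^2]$ is a unit speed geodesic whose ends are the two coordinate directions.

Consider the homomorphism $\delta(h)=-\log|\det h|$. For $c=e^s$, the element $m_s=D_c^{-1}O_c$ of $H$ satisfies
$$m_s\cdot o=\gamma(s),\qquad\delta(m_s)=s.\tag{9}$$

The image of $H$ in $PGL_2(\mathbb R)$ is uncountable, so its closure has a nonzero Lie algebra, which $H$ normalizes. If this algebra is proper, then $H$ preserves an interior point, a boundary point, or a pair of boundary points. An interior fixed point is impossible, because the orbit of $o$ is unbounded. Three cases remain.

*Case 1: $H$ preserves a pair of directions, or fixes the vertical direction.* If $H$ preserves a pair, then by (9) the geodesic $\gamma$ stays at constant distance from the geodesic joining that pair. So the two geodesics coincide. Under either hypothesis, every $O_c$ therefore permutes the coordinate axes.

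Uncountably many $c$ then share the same $O_c$. Fix one such $c_0$. For each of the others, $\Gamma_{cf}$ is a translate of $\Gamma_{c_0f}$. The quoted result, applied to $c_0f$, finishes this case.

*Case 2: $H$ fixes a nonvertical direction $v$ and preserves no pair.* Use the upper half-plane model with $v=\infty$. Then $H$ acts on the remaining directions by affine maps of $\mathbb R$, with no common fixed point. The multiplier of $m_s$ has absolute value $\operatorname{Im}\gamma(s)/\operatorname{Im}\gamma(0)$, and these values fill a nondegenerate interval.

The action is therefore nonabelian, so it contains a nonzero translation. Its translation subgroup is stable under multiplication by an interval of numbers, and hence is all of $\mathbb R$. So $\Theta$ contains every direction except $v$. All secants of $\Gamma$ have direction $v$, and $f$ is affine.

*Case 3: the closure of the image of $H$ contains $PSL_2(\mathbb R)$.* We show that $f$ is not measurable and that $\Gamma$ is dense in the plane. Then $f$ satisfies none of the three hypotheses of the theorem.

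First, *every orientation-preserving similarity in $H$ rotates through a multiple of $\pi/2$.* Suppose that one has another angle $\beta$. Conjugating it or its inverse by $m_s$ gives a scalar multiple of $D_c^{-1}\mathrm{Rot}_\beta D_c$. So $\Theta$ contains the direction of $D_c^{-1}\mathrm{Rot}_\beta\,\mathbf e$ for every $c>0$, and these directions fill an open arc. Every $H$-orbit of directions is dense, so it meets this arc. Hence $\Theta$ contains all directions, which is absurd.

Next, *$H$ contains positive scalars different from $1$ and arbitrarily close to $1$.* Given $\varepsilon>0$, density provides $h_1,h_2,h_3\in H$ such that the geodesics $h_i\gamma$ bound a nondegenerate triangle of perimeter less than $\varepsilon$. Write its vertices as
$$h_i\gamma(t_i)=h_{i+1}\gamma(s_{i+1}),$$
with indices modulo 3. The side lengths are $|t_i-s_i|$. By (9), each element
$$k_i=(h_{i+1}m_{s_{i+1}})^{-1}h_im_{t_i}$$
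fixes $o$. So $k=k_1k_2k_3\in H$ is a similarity, and
$$\delta(k)=\sum_{i=1}^3(t_i-s_i).$$
This is a signed sum of the three side lengths. By the strict triangle inequality, $0<|\delta(k)|<\varepsilon$. By the previous paragraph $k^8$ is a positive scalar, which proves the claim.

Thus $\Gamma$ is invariant under homotheties whose ratios form a dense subgroup $\Lambda\subset(0,\infty)$.

Suppose $\Gamma$ is invariant under translation by a vector $\tau\ne0$. This vector is not vertical; let $b$ be its slope. By conjugation, $\Gamma$ is invariant under translation by every vector in $\Lambda\tau$. So $f(x)-bx$ has a dense set of periods. Replacing $\tau$ by a suitable $h\tau$ with $h\in H$, we get the same for a second slope $b'\ne b$. Hence $\Gamma$ is dense in the plane. If $f$ were measurable, both $f(x)-bx$ and $f(x)-b'x$ would be almost everywhere constant, which is impossible.

Suppose instead that no nonzero translation preserves $\Gamma$. Then the homotheties preserving $\Gamma$ commute, so they have a common centre. They form a normal subgroup, so every symmetry fixes this centre. Translate it to the origin. The closure of $\Gamma$ is invariant under the closure of $(0,\infty)H$, which contains $SL_2(\mathbb R)$. So $\Gamma$ is again dense.

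In this situation $f(x)/x$ is invariant under the dilations $x\mapsto\rho x$, $\rho\in\Lambda$. If $f$ were measurable, this ratio would be almost everywhere constant on $(0,\infty)$. Then $\Gamma$ would contain almost all of a ray from the origin. Applying $H$, it would contain almost all of each of two different rays in the right half-plane. This is impossible for a graph. ∎
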